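# Two rotations and the large deviations of information transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Delarue and Schott proved a large deviation principle for the coverage and duration of a broadcast in which every server has a random emission capital. We give a short proof that uses no sample-path large deviations. Two cyclic shifts show that the law of the final state equals, up to a polynomial factor, a product of two one-dimensional probabilities. Cramér's theorem and an elementary occupancy estimate then finish the proof. The method also removes the exponential moment assumption. A last section gives short proofs of the other limit theorems for the model.

## 1. The result

### The model

Let $K,K_1,K_2,\dots$ be i.i.d. with values in $\{0,1,2,\dots\}$, and put $R_k=K_1+\dots+K_k$. The variable $K_i$ is the number of emissions available to the $i$th server that learns the message.

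Independently, let $U_0,U_1,\dots$ be i.i.d. uniform on $\{1,\dots,n\}$. The message starts at $U_0$, and $U_m$ is the target of the $m$th emission. Define
$$
N(m)=\#\{U_0,\dots,U_m\},\qquad \tau=\min\{m\ge0:R_{N(m)}=m\},\qquad X=N(\tau).
$$
The pair $(N(m),R_{N(m)}-m)$ is the Markov chain of Comets, Delarue and Schott [CDS]. The variable $\tau$ is the duration of the broadcast, and $X$ is the final number of informed servers. The remaining capital $R_{N(m)}-m$ falls by at most one at each step, so $\tau$ is finite and
$$X-1\le\tau=R_X\le R_n .$$

### The rate function

Put
$$
\Lambda(a)=\ln \mathbb E e^{aK},\qquad I(u)=\sup_{a\in\mathbb R}\{au-\Lambda(a)\},\qquad \lambda(s)=\frac{s}{1-e^{-s}},\quad\lambda(0)=1 .
$$
The function $\lambda$ is an increasing homeomorphism from $[0,\infty]$ onto $[1,\infty]$, and $\lambda(s)\le s+1$. We use the convention $0\ln0=0$.

For $0<r\le1$ and $t>r$, let $\rho>0$ solve $1-e^{-t\rho}=r\rho$, and set
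$$
J(r,t)=(1-r)\ln(1-r)+(t-r)\ln\rho+te^{-t\rho}. \tag{1}
$$
Set $J(r,r)=(1-r)\ln(1-r)+r$ for $0\le r\le1$, and $J=\infty$ on the rest of $\mathbb R_+^2$. The rate function of [CDS] is
$$
F(r,t)=rI(t/r)+J(r,t)\quad(r>0),\qquad F(0,0)=0,\qquad F(0,t)=\infty\quad(t>0).
$$

**Theorem 1.** *Let the law of $K$ be arbitrary.*

*(a) The sequence $W_n=(X/n,\tau/n)$ satisfies the large deviation principle with speed $n$ and rate $F$. That is, $F$ is lower semicontinuous, and for closed $C$ and open $O$ in $\mathbb R_+^2$,*
$$
\limsup_n\tfrac1n\ln\mathbb P(W_n\in C)\le-\inf_CF,\qquad \liminf_n\tfrac1n\ln\mathbb P(W_n\in O)\ge-\inf_OF .
$$

*(b) The probability of full transmission satisfies*
$$
\lim_n\tfrac1n\ln\mathbb P(X=n)=-\inf_{s\ge0}\Big\{I(\lambda(s))+(\lambda(s)-1)\ln(1-e^{-s})+\lambda(s)e^{-s}\Big\}.
$$

*(c) If $\Lambda(a)<\infty$ for some $a>0$, then $F$ has compact level sets and the limit in (b) is negative, possibly $-\infty$. Otherwise that limit is zero.*

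### Earlier work

Under the exponential moment assumption, Theorem 1 is the principal result of [CDS] (Theorems 2.7 and 2.8). Theirs is the only proof I know. It uses the sample-path large deviation principle for occupancy processes and its explicit minimisers [DNW], a uniqueness lemma for the optimal path, and Mogulskii's theorem. It also needs a Galton–Watson argument to start the process, a change of measure when $\mathbb EK\le1$, and separate arguments on the boundary of the domain. Part (b) requires a further construction.

Later work extended the law of large numbers to varying capital laws [P], and the law of large numbers and central limit theorem to Erdős–Rényi graphs [CGPV].

For constant $K\geq 2$, the informed set is the accessible part of a random automaton. Korshunov's asymptotic count of accessible automata is then available; see [AC] for a derivation from the path of the conditioned coupon collector. The enumeration of such automata underlies the Gaussian limit in [CN] and the large deviation principle for the Maki–Thompson rumour model in [L]. These results do not cover random capitals.

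### What is new

The main new step is Lemma 2, which holds for every $n$ and every capital law and eliminates the stopping rule. After it, one lower bound covers subcritical and supercritical laws, interior and boundary points, and full transmission.

**Sections 2–4 are a complete proof of Theorems 2.7 and 2.8 of [CDS].** Apart from elementary inequalities, they use two classical facts:

- Cramér's theorem on the real line: $R_k/k$ satisfies the large deviation principle with rate $I$, with no moment assumption [DZ, Theorem 2.2.3].
- A convolution of log-concave sequences without internal zeros is log-concave [H].

Section 5 removes the moment assumption. Section 6, which is independent of Sections 2–5, proves the remaining limit theorems of [CDS] and extends their heavy-tail results to arbitrary tails.

## 2. Eliminating the stopping rule

**Lemma 2.** *For $1\le k\le n$ and $m\ge0$,*
$$
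\frac{\mathbb P(R_k=m)\,\mathbb P(N(m)=k)}{k(m+1)}\ \le\ \mathbb P(X=k,\tau=m)\ \le\ \mathbb P(R_k=m)\,\mathbb P(N(m)=k).
$$

*Proof.* The upper bound follows from $\tau=R_X$ and independence. It is an equality when $m=0$, so let $m\ge1$.

We use the simplest form of the cycle lemma [DM]: any real sequence of length $d$ and sum $y$ has a cyclic shift whose $j$th partial sum is at least $jy/d$ for every $j\le d$. To see this, subtract $y/d$ from each term and start just after a minimal partial sum.

Condition on $R_k=m$ and $N(m)=k$. The capitals and the targets remain independent. Their conditional laws are invariant under cyclic shifts of $(K_1,\dots,K_k)$, and under cyclic shifts of $(U_1,\dots,U_m)$ with $U_0$ fixed.

*Rotate the capitals.* At least one of the $k$ shifts satisfies
$$
R_j\ge jm/k\qquad(1\le j\le k). \tag{2}
$$
By invariance and the union bound, (2) has conditional probability at least $1/k$.

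*Rotate the targets.* In $U_1,\dots,U_m$, mark the first occurrence of each of the $k-1$ labels other than $U_0$. Shift the sequence, together with its marks, so that for every $\ell$ the first $\ell$ entries contain at least $\ell(k-1)/m$ marks. The marked labels are distinct and differ from $U_0$. Hence the shifted sequence satisfies
$$
N(\ell)\ge1+\ell(k-1)/m\qquad(0\le\ell\le m). \tag{3}
$$
So (3) has conditional probability at least $1/m$.

Thus (2) and (3) both hold with conditional probability at least $1/(km)$. When they do, for every $\ell<m$,
$$
R_{N(\ell)}\ \ge\ \frac mk\Big(1+\frac{\ell(k-1)}m\Big)=\ell+\frac{m-\ell}k>\ell .
$$
Since $R_{N(m)}=m$, we get $\tau=m$ and $X=k$. ∎

## 3. The coupon collector at a single time

Let $H(r)=-r\ln r-(1-r)\ln(1-r)$ and
$$\psi(u)=\sup_{s>0}\{u\ln s-\ln(e^s-1)\}.$$
The expression in braces has derivative $(u-\lambda(s))/s$. So for $u>1$ the supremum is attained where $\lambda(s)=u$, while $\psi(1)=0$ and $\psi(u)=\infty$ for $u<1$. On $[1,\infty)$ the function $\psi$ is finite, convex and lower semicontinuous, hence continuous.

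For all $0\le r\le1$ and $t\ge0$,
$$
J(r,t)=-H(r)+t-t\ln t+\sup_{s>0}\{t\ln s-r\ln(e^s-1)\}. \tag{4}
$$
Indeed, for $r>0$ the supremum equals $r\psi(t/r)$. If $0<r<t$, it is attained at $s=t\rho$, where $e^s-1=r\rho e^s$, and substitution gives (1). The other cases are immediate.

By (4), $J$ is lower semicontinuous on $\mathbb R_+^2$, and its restriction to $D=\{0<r\le\min(t,1)\}$ is continuous. Taking $s=t>0$ in (4) gives
$$
J(r,t)\ge r\ln\frac r{1-e^{-t}}+(1-r)\ln\frac{1-r}{e^{-t}}\ge0 . \tag{5}
$$

The next lemma is a crude but uniform version of Good's asymptotics for Stirling numbers [G]. The entropy step in its proof is a discrete form of a standard argument for log-concave densities; see [BM].

**Lemma 3.** *Let $M=m+1$ and $1\le k\le\min(n,M)$. Then*
$$
\frac1{(n+1)M}\ \le\ \mathbb P(N(m)=k)\,e^{nJ(k/n,M/n)}\ \le\ eM .
$$

*Proof.* Let $c$ be the coefficient of $z^M$ in $(e^z-1)^k$. There are $M!\,c$ surjections from an $M$-set onto a $k$-set, so
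$$
\mathbb P(N(m)=k)=\binom nk\frac{M!}{n^M}\,c,\qquad\text{while}\qquad e^{-nJ(k/n,M/n)}=e^{nH(k/n)}\,\frac{(M/e)^M}{n^M}\,e^{-k\psi(M/k)} .
$$
We have the elementary bounds
$$\frac1{n+1}\le\binom nke^{-nH(k/n)}\le1,\qquad e\le \frac{M!}{(M/e)^M}\le eM.$$
It therefore suffices to show
$$
\frac1{eM}\le c\,e^{k\psi(M/k)}\le1 . \tag{6}
$$

If $M=k$, the middle term is $1$. If $M>k$, choose $s$ with $\lambda(s)=M/k$. Let $Y$ be a sum of $k$ independent Poisson$(s)$ variables, each conditioned to be positive, and put $p_j=\mathbb P(Y=j)$. Then
$$\mathbb EY=k\lambda(s)=M,\qquad p_M=\frac{c\,s^M}{(e^s-1)^k}=c\,e^{k\psi(M/k)} .$$
This gives the upper bound in (6).

The sequence $(s^j/j!)_{j\ge1}$ is log-concave, hence so is $(p_j)_{j\ge k}$. The numbers $q_j=M^{-1}e^{-j/M}$, $j\ge1$, have sum at most $1$. Therefore
$$
\ln p_M\ \ge\ \mathbb E\ln p_Y\ \ge\ \mathbb E\ln q_Y=-\ln M-1 .
$$
The first inequality is Jensen's, applied to the linear interpolation of $j\mapsto\ln p_j$. The second follows from $\ln(q_Y/p_Y)\le q_Y/p_Y-1$. ∎

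## 4. Proof of Theorem 1 with an exponential moment

Put $\tilde I(r,t)=\sup\{at-r\Lambda(a):\Lambda(a)<\infty\}$. This function is nonnegative and lower semicontinuous. It vanishes at the origin and equals $rI(t/r)$ for $r>0$. Hence $F=\tilde I+J$, and $F$ is lower semicontinuous. Chernoff's bound reads
$$
\mathbb P(R_k=m)\le e^{-kI(m/k)}=e^{-n\tilde I(k/n,m/n)}. \tag{7}
$$

We use Cramér's lower bound in a one-sided form. If $I(u)<\infty$ and $\delta>0$, then
$$
\liminf_k\tfrac1k\ln\mathbb P\big(uk\le R_k\le(u+\delta)k\big)\ge-I(u). \tag{8}
$$
To check this, suppose first that $K$ has an atom $j>u$. Then $I(j)<\infty$ by (7), so convexity gives $\inf_{(u,u+\delta)}I\le I(u)$, and Cramér's theorem applies. Otherwise $K\le u$ almost surely. Letting $a\to\infty$ in the definition of $I$ gives $\mathbb P(K=u)\ge e^{-I(u)}$, and (8) follows by taking all capitals equal to $u$.

**Lower bound.** Let $F(r,t)<\infty$ and $(r,t)\ne(0,0)$. Then $(r,t)\in D$, and $u=t/r$ satisfies $u\ge1$ and $I(u)<\infty$. Take $k=\lceil rn\rceil$. Lemmas 2 and 3 apply to every integer $m\in[uk,(u+\delta)k]$ and give
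$$
\mathbb P(X=k,\tau=m)\ge b\,n^{-4}\,\mathbb P(R_k=m)\,e^{-nJ(k/n,(m+1)/n)},
$$
where $b>0$ depends only on $u$ and $\delta$. Sum over $m$. By (8) and the continuity of $J$ on $D$,
$$
\liminf_n\tfrac1n\ln\mathbb P\big(X=k,\ uk\le\tau\le(u+\delta)k\big)\ge-rI(u)-\max_{t\le t'\le t+\delta r}J(r,t'). \tag{9}
$$
The right side tends to $-F(r,t)$ as $\delta\downarrow0$. For small $\delta$ and large $n$, the event in (9) places $W_n$ in any prescribed neighbourhood of $(r,t)$.

At the origin, take any atom $j$ of $K$. The probability $\mathbb P(X=1,\tau=j)=\mathbb P(K=j)n^{-j}$ decays only polynomially. This completes the lower bound in (a).

**Upper bound for compact sets.** A compact set $C$ contains $O(n^2)$ points $(k/n,m/n)$. By Lemmas 2 and 3 and (7), each has probability at most
$$
e(m+1)\exp\Big\{-n\Big[\tilde I\big(\tfrac kn,\tfrac mn\big)+J\big(\tfrac kn,\tfrac{m+1}n\big)\Big]\Big\}.
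$$
Take a subsequence realising $\limsup\frac1n\ln\mathbb P(W_n\in C)$, which we may assume finite. Along a further subsequence, the most probable of these points converges to some $(r,t)\in C$. By lower semicontinuity of $\tilde I$ and $J$, the limsup is at most $-F(r,t)\le-\inf_CF$.

**Closed sets.** No moment assumption has been used so far. Now let $a>0$ with $\Lambda(a)<\infty$. We have $X\le n$ and
$$\mathbb P(\tau>nT)\le\mathbb P(R_n>nT)\le e^{-n(aT-\Lambda(a))}.$$
Letting $T\to\infty$ extends the upper bound to closed sets. Also $F(r,t)\ge at-\Lambda(a)$, and $F=\infty$ for $r>1$, so the level sets of $F$ are compact.

**Full transmission.** When $r=1$, the integer $k$ in (9) is exactly $n$. Together with the upper bound for the closed set $\{r=1\}$, this gives
$$
\lim_n\tfrac1n\ln\mathbb P(X=n)=-\inf_{t\ge1}F(1,t). \tag{10}
$$
Substituting $t=\lambda(s)$, for which $\rho=1-e^{-s}$, yields (b). The infimum is attained because the level sets are compact. It is positive because $J(1,t)\ge-\ln(1-e^{-t})>0$ by (5). ∎

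## 5. Removing the exponential moment

Suppose $\Lambda(a)=\infty$ for all $a>0$. To prove (a), we only need to control the region where $t$ is large.

The supremum defining $I$ is now over $a\le0$, so $I$ is nonincreasing. Cramér's upper bound for the whole line gives $\inf I=0$. Hence
$$\varepsilon_T:=I(T)-\ln(1-e^{1-T})\longrightarrow0\qquad(T\to\infty).$$

Let $0<r\le1$ and $t\ge T>1$, and write $u=t/r=\lambda(s)$. Then $s\ge T-1$, so
$$
\psi(u)=u\ln s-s-\ln(1-e^{-s})\le u\ln u-u-\ln(1-e^{1-T}).
$$
Since $rI(u)\le I(T)$, formula (4) gives
$$
F(r,t)\le-H(r)-t\ln r+\varepsilon_T. \tag{11}
$$
Consequently, for $m>nT$,
$$
\mathbb P(N(m)=k)\le\binom nk\Big(\frac kn\Big)^m\le e^{-n[F(k/n,m/n)-\varepsilon_T]}.
$$
Apply the upper bound of Lemma 2, and use $\sum_{k=1}^n\sum_m\mathbb P(R_k=m)=n$. For any closed set $C$ and large $T$, we obtain
$$\mathbb P(W_n\in C,\ \tau>nT)\le n\,e^{-n[\inf_CF-\varepsilon_T]}.$$
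Combining this with the bound for compact sets and letting $T\to\infty$ proves (a). Then (10) and (b) follow as before. By (11), $F(1,T)\le\varepsilon_T$, so the limit in (b) is zero. This completes the proof of Theorem 1. ∎

## 6. The other limit theorems

As in [CDS], assume now that $\mathbb P(K=1)<1$. Let $Z$ be the total size of a Galton–Watson tree with the offspring law of $K$, and let $S=\{Z=\infty\}$. We allow any coupling of the tree and the broadcasts such that
$$
X\to Z\quad\text{and}\quad\tau+1\to Z\qquad\text{in probability in }\{1,2,\dots,\infty\}. \tag{12}
$$

Say that an emission *fails* if its target is already informed. Emission $j$ fails with probability at most $j/n$, so the first $L$ emissions all succeed with probability at least $1-L^2/n$. Thus (12) holds whenever the broadcast follows a breadth-first search of the tree until the first failure. This is how the coupling of [CDS] is defined. It is also true of the simple coupling
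$$Z=\inf\{k\ge1:R_k=k-1\}.$$
When $\mathbb EK\le1$, statement (12) is Theorem 2.2(ii) of [CDS].

Put $\kappa=\mathbb EK\in[0,\infty]$, and define
$$\theta=\lambda^{-1}(\max(\kappa,1)),\qquad q=e^{-\theta},\qquad p=1-q.$$

**Theorem 4.**

*(a) In probability, $\tau/n\to\theta\mathbf 1_S$ and $X/n\to p\mathbf 1_S$, with $\infty\cdot0=0$.*

*(b) Suppose $\kappa>1$ and $\mathbb EK^2<\infty$. Put $\sigma^2=\operatorname{Var}K$ and $w=pq-\theta q^2$. Conditionally on $S$,*
$$
\frac{\tau-n\theta}{\sqrt n}\Rightarrow\mathcal N\Big(0,\frac{p\sigma^2+\kappa^2w}{(1-\kappa q)^2}\Big),\qquad
\frac{X-np}{\sqrt n}\Rightarrow\mathcal N\Big(0,\frac{p\sigma^2q^2+w}{(1-\kappa q)^2}\Big).
$$

*(c) With no assumption on the tail of $K$,*
$$\mathbb P(X=n)=\mathbb P(S)\,\mathbb E\exp\big(-ne^{-R_n/n}\big)+o(1).$$

Parts (a) and (b) are Theorems 2.2(i) and 2.3 of [CDS]. Part (c) contains their Proposition 2.4 and Theorem 2.5, as shown at the end of this section.

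By (12), $\lim_L\limsup_n\mathbb P(S\,\triangle\,\{X>L\})=0$. So all three assertions depend only on the laws of $(X,\tau)$, and we may use the simple coupling. In it, the event $\{Z>L\}$ is determined by $K_1,\dots,K_L$ and decreases to $S$. Write $T_k=\min\{m:N(m)=k\}$.

*Proof of (a).* We first show that
$$
\sup_{m\ge0}\Big|\lambda\Big(\frac{m+1}n\Big)\frac{N(m)}{m+1}-1\Big|\to0\quad\text{in probability}. \tag{13}
$$
The variable $N(m)$ is a sum of $n$ negatively correlated indicators, so its variance is at most $n$. Its mean is $n-n(1-1/n)^{m+1}$. By Chebyshev's inequality and monotonicity, $N(\lfloor ns\rfloor)/n\to1-e^{-s}$ in probability, uniformly in $s\ge0$. This handles $m\ge\varepsilon n$.

For $m\le\varepsilon n$, the factor $\lambda$ lies in $[1,1+\varepsilon+1/n]$, and
$$
0\le1-\frac{N(m)}{m+1}\le\sum_{1\le j\le\varepsilon n}\frac{\mathbf 1\{\text{emission }j\text{ fails}\}}j .
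$$
The last sum has mean at most $\varepsilon$. Letting $\varepsilon\downarrow0$ proves (13).

Off $S$, assertion (a) follows from (12). If $\kappa\le1$, then $\mathbb P(S)=0$. On $S$ we have $X\to\infty$ in probability, so $(\tau+1)/X=(R_X+1)/X\to\kappa$ by the strong law. Taking $m=\tau$ in (13) gives $\lambda((\tau+1)/n)\to\kappa$. Hence $\tau/n\to\theta$, and $X/n=N(\tau)/n\to p$. ∎

*Proof of (b).* We use Anscombe's random-index argument [A]. Put $f(x)=-\ln(1-x)$ and
$$A(k)=\frac{R_k-\kappa k}{\sqrt n},\qquad B(k)=\frac{T_k-nf(k/n)}{\sqrt n}.$$
The increments $T_{i+1}-T_i$ are independent geometric variables with success probability $1-i/n$. While $k/n$ stays away from $1$, those with $i<k$ have bounded third moments, and $\mathbb ET_k=nf(k/n)+O(1)$.

Let $k_0=\lfloor np\rfloor$. By the central limit theorem, $(A,B):=(A(k_0),B(k_0))$ converges to a pair of independent centred Gaussians with variances
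$$p\sigma^2\qquad\text{and}\qquad\int_0^p\frac{y\,dy}{(1-y)^2}=\frac w{q^2}.$$
Deleting $K_1,\dots,K_L$ does not affect this limit. It therefore also holds given $\{Z>L\}$, and hence given $S$.

By Kolmogorov's inequality, the probability that $A(k)$ or $B(k)$ varies by more than $\eta$ over $|k-k_0|\le\delta n$ is $O(\delta/\eta^2)+o(1)$. By (a) it follows that, on $S$,
$$R_X=\kappa X+\sqrt n\,A+o_{\mathbb P}(\sqrt n),$$
and that both $T_X$ and $T_{X+1}$ equal $nf(X/n)+\sqrt n\,B+o_{\mathbb P}(\sqrt n)$. Since $T_X\le\tau=R_X<T_{X+1}$,
$$\sqrt n\,\big(f(X/n)-\kappa X/n\big)=A-B+o_{\mathbb P}(1).$$
The function $f(x)-\kappa x$ vanishes at $p$. Its derivative there is $(1-\kappa q)/q$, which is positive because $\kappa q=\theta/(e^\theta-1)<1$. Thus
$$
\frac{X-np}{\sqrt n}=\frac{q(A-B)}{1-\kappa q}+o_{\mathbb P}(1),\qquad
\frac{\tau-n\theta}{\sqrt n}=\frac{A-\kappa qB}{1-\kappa q}+o_{\mathbb P}(1).
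$$
These give the stated limits. ∎

*Proof of (c).* If $\kappa<\infty$, both sides tend to zero, by (a) and the law of large numbers. So let $\kappa=\infty$, and put $G=\{T_n\le R_n\}$.

The Erdős–Rényi theorem [ER] says that $T_n/n-\ln n$ converges to the law with distribution function $\exp(-e^{-x})$. This function is continuous, so the distribution functions converge uniformly. Condition on $R_n$, which is independent of $T_n$. Since $n^{-1/4}\ln n\to0$, we obtain
$$
\mathbb P(G)=\mathbb E\exp(-ne^{-R_n/n})+o(1),\qquad\mathbb P\big((1-n^{-1/4})R_n<T_n\le R_n\big)\to0. \tag{14}
$$
By exchangeability and Markov's inequality, any fixed set $V\subset\{1,\dots,n\}$ satisfies
$$
\mathbb P\Big(\sum_{i\in V}K_i>\eta R_n\Big)\le\frac{|V|}{\eta n}. \tag{15}
$$

We have $\{X=n\}\subset G$, and $\mathbb P(\{X=n\}\setminus S)\to0$ by (12). Conversely, on $S\cap G$ the following statements hold outside events of probability $o(1)$.

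1. Since $X/n\to1$, (15) applied to the last $\lfloor\delta n\rfloor$ capitals, with $\delta\downarrow0$, gives $\tau=R_X\ge\frac23R_n\ge\frac23T_n\ge\frac12n\ln n$.
2. Since $\mathbb E[n-N(m)]\le ne^{-m/n}$, step 1 and Markov's inequality give $n-X\le n^{2/3}$.
3. Applying (15) to the last $\lfloor n^{2/3}\rfloor$ capitals gives $\tau\ge(1-n^{-1/4})R_n$. By (14), $\tau\ge T_n$, that is, $X=n$.

Hence $\mathbb P(X=n)=\mathbb P(S\cap G)+o(1)$.

For fixed $L$, (14) and (15) show that $G$ differs from $\{T_n\le R_n-R_L\}$ by an event of probability $o(1)$. The latter event is independent of $\{Z>L\}$. Letting $L\to\infty$ gives $\mathbb P(S\cap G)=\mathbb P(S)\mathbb P(G)+o(1)$. ∎

**The heavy-tail cases of [CDS].** If $\liminf_\ell\ell^\alpha\mathbb P(K\ge\ell)>0$ for some $\alpha\in(0,1)$, then $\max_{i\le n}K_i\ge2n\ln n$ with probability tending to one. So (c) gives $\mathbb P(X=n)\to\mathbb P(S)$.

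If $\mathbb P(K\ge\ell)\sim c/\ell$, then truncation at $n\ln n$ and Chebyshev's inequality give $R_n/(n\ln n)\to c$ in probability. The limit of $\mathbb P(X=n)$ is therefore $\mathbb P(S)$ for $c>1$ and $0$ for $c<1$. For $c=1$, the result of [CDS] is stated in terms of the limit in law $\mathcal S$ of $R_n/n-\ln n$. Whenever that limit exists, (c) gives their value $\mathbb P(S)\,\mathbb E\exp(-e^{-\mathcal S})$.
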